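\documentclass[oneside,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\ind}[1]{\boldsymbol{1}_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\trans}{^{\top}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title{A Short Proof of Attribute-Efficient PAC Learning of\\
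Polynomial Threshold Functions with Nasty Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeng and Shen (2023) showed that under the Gaussian distribution on $\R^n$, degree-$d$ polynomial threshold functions of $K$ unknown attributes can be learned in time $(nd/\epsilon)^{O(d)}$ from a number of samples polylogarithmic in $n$, while tolerating nasty noise at a dimension-independent rate. We give a short proof of their theorem, and lower the factor $K^{4d}$ in the sample size to $K^{2d}$. The algorithm reweights the samples once and then minimizes the perceptron loss. There is no filter, and no Chow vector is estimated or inverted. The error bound follows from: 1) a single uniform convergence statement, for the function $t\mapsto\max\{t,0\}$, 2) the Cauchy--Schwarz inequality, and 3) the Carbery--Wright inequality. With one more lemma we also obtain the noise tolerance $\Omega(\epsilon^{d+1}/d^{2d})$ stated by Zeng and Shen, which their error bound implies only up to logarithmic factors.
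\end{abstract}

\section{Introduction}\label{sec:intro}

A degree-$d$ polynomial threshold function (PTF) labels a point $x\in\R^n$ by the sign of a polynomial of degree at most $d$. It is \emph{$K$-sparse} if the polynomial involves at most $K$ of the $n$ attributes, and we write $\calH_{d,K}$ for the class of such functions. A learner for this class is \emph{attribute-efficient} if its sample size grows only polylogarithmically with $n$. We ask for such a learner in the noise model of Bshouty, Eiron and Kushilevitz \cite{BEK02}.

\begin{definition}[Learning with nasty noise]\label{def:nasty}
Fix a distribution $D$ on $\R^n$, a target $f^*\in\calH_{d,K}$ and a rate $\eta\in[0,\frac12)$. Asked for $N$ samples, the adversary $\EX(\eta)$ generates $S=\{(x_i,f^*(x_i))\}_{i=1}^N$ with independent $x_i\sim D$. Knowing $S$ and the learner, it overwrites at most $\eta N$ of the pairs arbitrarily and hands over the result. The error of a hypothesis $\hat f$ is $\err(\hat f):=\Pr_{x\sim D}(\hat f(x)\ne f^*(x))$.
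\end{definition}

Zeng and Shen \cite{ZS23} gave the first efficient learner for $\calH_{d,K}$ that is attribute-efficient and tolerates a noise rate independent of $n$ and $K$. Following Diakonikolas, Kane and Stewart \cite{DKS18}, they estimate the low-degree Hermite coefficients of $f^*$ (its Chow vector) by an iterative filter, and pass the estimate to the reconstruction algorithm of \cite{TTV09,DDFS14}. Their analysis needs a seven-part regularity condition on the sample, VC bounds for two classes of polynomials, a comparison of $D$ with a truncation of $D$, several tail integrals, and a progress measure for the filter. The purpose of this paper is to prove their theorem without any of these.

\subsection{Main results}

We work under the same distributional assumption as \cite{ZS23}.

\begin{assumption}
The instances follow the standard Gaussian distribution $D=\mathcal N(0,I_n)$.
\end{assumption}

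\begin{theorem}[Theorem~\ref{thm:main}, informal]
For $\eta\le O(\epsilon^{d+1}/d^{2d})$, the class $\calH_{d,K}$ can be learned to error $\epsilon$ by solving two convex programs. The learner outputs a degree-$d$ PTF, takes time $(nd/\epsilon)^{O(d)}$, and uses $d^{O(d)}K^{2d}\log^{2d+1}(3n)/\epsilon^{2d+2}$ samples from $\EX(\eta)$.
\end{theorem}

\begin{remark}[Sample complexity]
In terms of an accuracy parameter $\epsilon_0$ and the failure probability $\delta$, the sample size in \cite{ZS23} is $Cd^{5d}K^{4d}\epsilon_0^{-2}\log^{5d}\frac{nd}{\epsilon_0\delta}$. Ours is $K^{2d}\epsilon_0^{-2}(Cd\log\frac{3n}{\delta})^{2d+1}$, which is never larger, up to the absolute constant in front.
\end{remark}

\begin{remark}[Noise tolerance]\label{rmk:noise}
The main theorem of \cite[Section~4.3]{ZS23} makes two assertions about the error. The first is the bound \eqref{eq:main1} below. The second is that the error is at most $\epsilon$ when $\epsilon_0=\epsilon^{d+1}/(c_2d^{2d})$ and $\eta\le\epsilon_0/2$. The second is presented as a consequence of the first, but for fixed $d$ the substitution $\eta=\epsilon_0/2$ gives only a bound of order $\epsilon\log^{d/(2d+2)}(1/\epsilon)$. We prove both assertions as stated. Appendix~\ref{app:tolerance} serves only to remove this logarithm, and the proof of \eqref{eq:main1} does not depend on it.
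\end{remark}

\begin{remark}[Running time]
We solve a semidefinite program, whereas the filter of \cite{ZS23} needs no convex solver. The two running times are both $(nd/\epsilon)^{O(d)}$, and we make no claim about the constant in the exponent. Both also contain a factor $\log^{O(d)}(3/\delta)$ that comes from the sample size and is suppressed in this notation.
\end{remark}

\subsection{Overview of main techniques}

Map a labeled sample $(x,y)$ to $z=y\,m(x)$, where $m(x)$ lists the Hermite polynomials of degree at most $d$. For clean samples, $z$ has second moment matrix $I$ and lies in a halfspace $\{w^*\cdot z\ge0\}$ with $w^*$ sparse. The use of the Hermite basis to expose sparsity is taken from \cite{ZS23}.

\medskip\noindent
{\bfseries 1) Statistical result: one inequality is enough.}
We only ask that the positive part of every linear function of $(z,zz\trans)$ have nearly the right average on the clean sample, with an error proportional to the $\ell_1$-norm of its coefficients. This one condition controls the second moments, the mass in the tails, and the generalization of the loss. The contraction principle proves it directly in $L^r$, so unbounded features need no truncation.

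\medskip\noindent
{\bfseries 2) Algorithmic result: reweight once, then minimize a loss.}
We choose weights under which the second moment matrix is at most $I$, up to a matrix with small entries. Since the clean sample already has second moment about $I$, the corrupted points can contribute little more than the clean points have lost, and the tail bound says that this is small. By Cauchy--Schwarz, the weighted sample then estimates the mean of \emph{every} function dominated by a linear form of small $\ell_1$-norm. In particular it estimates the perceptron loss, so we can minimize that loss directly and skip the Chow vector. A polynomial of small loss is small where its sign is wrong, and anti-concentration finishes the proof.

\subsection{Related works}

The pattern of soft outlier removal followed by loss minimization is due to Awasthi, Balcan and Long \cite{ABL17}. The algorithm closest to ours is that of Shen and Zhang \cite{SZ21} for sparse homogeneous halfspaces with malicious noise. In each of several localized phases, it computes weights from a semidefinite relaxation of sparse PCA and minimizes a hinge loss under $\ell_1$ and $\ell_2$ constraints. Those works bound the variance up to a constant factor. We compare the second moment with $I$ itself, as in robust sparse mean estimation, and our first program is essentially a dual form of the one in \cite{BDLS17}. Our linear normalization is that of Plan and Vershynin \cite{PV13}, and the loss has been used for quantized compressed sensing in \cite{JMPS19}.

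The tail property that we need is a form of resilience \cite{SCV18}. Zhu, Jiao and Steinhardt \cite{ZJS19} applied contraction to a shifted positive part in that context, and Rademacher bounds for $\ell_1$-balls are standard \cite{KST08}. The passage from a small weighted error to a small misclassification rate through \cite{CW01} follows \cite{DKS18}. Without sparsity, \cite{DKKLZ24} reaches the much better error $O_{d,c}(\eta^{1-c})+\epsilon$ for any $c>0$, with an improper learner whose sample size is polynomial in $n^d$.

Lemma~\ref{lem:pair} is a small-ball estimate for a pair of polynomials. Kosov \cite{Kos26} proved such an estimate with a better exponent. His bound depends on how far the top-degree parts of the two polynomials are from being proportional, a quantity that can vanish in our application. Our proof uses the derivative bound of Kelley and Meka \cite{KM22}, which builds on work of Kane.

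\subsection{Roadmap}

Section~\ref{sec:setup} fixes notation, Section~\ref{sec:alg} gives the algorithm, Section~\ref{sec:guarantee} analyzes it, and Section~\ref{sec:con} concludes. The appendices contain the concentration bound, the accounting of samples and time, and the removal of the logarithm.

\section{Preliminaries}\label{sec:setup}

{\bfseries Vectors and matrices.}
For matrices, $\norm{\cdot}_1$ and $\norm{\cdot}_\infty$ are entrywise norms, $\langle\cdot,\cdot\rangle$ is the entrywise inner product, and $\preceq$ is the semidefinite order. We write $t_+=\max\{t,0\}$. Logarithms are natural, $d\ge1$, $1\le K\le n$, and $C\ge1$ denotes an absolute constant that may change from one occurrence to the next.

\medskip\noindent
{\bfseries Polynomials.}
Let $m(x)\in\R^M$ list the orthonormal Hermite polynomials of degree at most $d$, where $M=\binom{n+d}{d}\le(n+1)^d$ and $m_1\equiv1$. Put $p_w(x)=w\cdot m(x)$, so that $\norm{p_w}_{L^2}=\norm{w}_2$. A polynomial in $K$ variables is a combination of the
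\[
k:=\binom{K+d}{d}\le(d+1)K^d
\]
Hermite polynomials in those variables. Hence $f^*=\sign(p_{w^*})$ for some $w^*$ with $\norm{w^*}_2=1$ and $\norm{w^*}_1\le\sqrt k$. (If $f^*$ is given by the zero polynomial, use a constant instead.) We use two classical facts about a nonzero polynomial $p$ of degree at most $d$ under $D$.

\begin{fact}[Hypercontractivity {\cite[Chapter~5]{Jan97}}]\label{fact:hyper}
For $r\ge2$, $\norm{p}_{L^r}\le(r-1)^{d/2}\norm{p}_{L^2}$.
\end{fact}

\begin{fact}[Anti-concentration {\cite[Theorem~8]{CW01}}]\label{fact:cw}
For $\theta>0$, $\Pr(|p|\le\theta\norm{p}_{L^2})\le Cd\,\theta^{1/d}$.
\end{fact}

Fact~\ref{fact:hyper} and H\"older's inequality $\norm{p}_{L^2}^3\le\norm{p}_{L^1}\norm{p}_{L^4}^2$ give $\norm{p}_{L^1}\ge3^{-d}\norm{p}_{L^2}$. By Fact~\ref{fact:cw}, on at least half of any event $B$ we have $|p|\ge(\Pr(B)/2Cd)^d\norm{p}_{L^2}$. Therefore
\begin{equation}\label{eq:cw}
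\Pr(B)^{d+1}\,\norm{p}_{L^2}\le(Cd)^d\,\E\big[|p|\ind{B}\big].
\end{equation}

\medskip\noindent
{\bfseries Samples and averages.}
We identify a labeled sample $(x,y)$ with $z=y\,m(x)$. The clean samples are $z_1,\dots,z_N$ and the received ones are $z_1',\dots,z_N'$. For $g:\R^M\to\R$ and weights $a\in[0,1]^N$, let
\[
\E_D[g]=\E_{x\sim D}\big[g(f^*(x)m(x))\big],\qquad
\E_S[g]=\frac1N\sum_i g(z_i),\qquad
\E_a[g]=\frac1N\sum_i a_i\,g(z_i').
\]
Note that $\E_D[zz\trans]=I$, that $\E_D[w\cdot z]\le\norm{w}_2$ for all $w$, and that $\E_D[w^*\cdot z]=\norm{p_{w^*}}_{L^1}\ge3^{-d}$.

\medskip\noindent
{\bfseries Reserved symbols.}
Given the accuracy $\epsilon_0$ and the failure probability $\delta$, we set
\begin{equation}\label{eq:params}
\tau=\frac{\epsilon_0}{k},\qquad b=\frac{3^{-d}}{4},\qquad r=\log\frac{4M^2}{\delta},\qquad
N=\Big\lceil\frac{60\,(2r)^{2d+1}}{\tau^2}\Big\rceil .
\end{equation}
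We assume $\epsilon_0\le\frac13$. For larger $\epsilon_0$ the error bounds to be proved exceed $1$, and the learner may return a constant without sampling.

\section{Main Algorithm}\label{sec:alg}

\begin{algorithm}[ht]
\caption{Reweighted Perceptron Loss Minimization}\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE Access to $\EX(\eta)$, and the parameters $\eta,d,K,\epsilon_0,\delta$.
\ENSURE A degree-$d$ PTF $\hat f$.
\STATE Request $N$ samples $z_1',\dots,z_N'$ from $\EX(\eta)$.
\STATE Find $a\in[0,1]^N$ and a symmetric matrix $R$ such that
\[
\textstyle\sum_i a_i\ge(1-\eta)N,\qquad \E_a[zz\trans]\preceq I+R,\qquad \norm{R}_\infty\le3\tau .
\]
\STATE Find $\hat w\in W$ that minimizes $\E_a[(-w\cdot z)_+]$ over $W$ up to an additive $\epsilon_0$, where
\[
W=\big\{w\in\R^M:\ \norm{w}_2\le1,\ \ \norm{w}_1\le\sqrt k,\ \ \E_a[w\cdot z]=b\big\}.
\]
\RETURN $\hat f=\sign(p_{\hat w})$, or a constant if Step 2 or Step 3 fails.
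\end{algorithmic}
\end{algorithm}

\subsection{Reweighting}

Step 2 is a semidefinite feasibility problem. With far fewer than $M$ samples, even clean data cannot have a second moment matrix that is spectrally close to $I$. It is close entry by entry, however, and $R$ absorbs the difference. The analysis uses the matrix constraints only through
\begin{equation}\label{eq:sdp}
\E_a[(v\cdot z)^2]\le\norm{v}_2^2+3\tau\norm{v}_1^2\qquad\text{for all }v\in\R^M .
\end{equation}

\subsection{Loss minimization}

On clean samples, every positive multiple of $w^*$ has zero loss. So does $w=0$, and the linear constraint in $W$ is there to keep $\hat w$ away from the origin. The value of $b$ is small enough that a multiple of $w^*$ remains feasible.

\section{Performance Guarantees}\label{sec:guarantee}

Randomness enters only through the following property of the clean sample.

\begin{definition}[Good set]\label{def:good}
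The clean sample $S$ is \emph{good} if for all $u\in\R^M$ and $U\in\R^{M\times M}$,
\[
\big|(\E_S-\E_D)\big[(u\cdot z+\langle U,zz\trans\rangle)_+\big]\big|\le\tau\,(\norm{u}_1+\norm{U}_1).
\]
\end{definition}

Since $t=t_+-(-t)_+$, a good set satisfies the same inequality without the positive part, with $2\tau$ in place of $\tau$. The next statement is proved in Appendix~\ref{app:good}.

\begin{proposition}\label{prop:good}
With $N$ as in \eqref{eq:params}, $S$ is good with probability at least $1-\delta$.
\end{proposition}

Our bounds contain a real number $s\ge1$, which the algorithm does not use and which we choose at the end. Put
\begin{equation}\label{eq:xi}
\alpha=\max\{\eta,\epsilon_0\},\qquad
\xi=5\sqrt{(2s)^d\,\eta\,\alpha^{1-1/s}},\qquad
\zeta=5\sqrt{\eta\epsilon_0}+2\epsilon_0 .
\end{equation}

\subsection{Analysis of reweighting}

\begin{lemma}\label{lem:weights}
Let $S$ be good. Then Step 2 is feasible. For any solution $a$, any $v\in\R^M$, and any function $g$ with $|g(z)|\le|v\cdot z|$ for all $z$,
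\[
\big|\E_a[g]-\E_S[g]\big|\le\xi\norm{v}_2+5\sqrt{\eta\tau}\,\norm{v}_1 .
\]
\end{lemma}

\begin{proof}
Let $J$ be the set of overwritten indices. A solution of Step 2 is given by $a_i=\ind{\{i\notin J\}}$ and $R=\E_S[zz\trans]-I$, for which $\norm{R}_\infty\le2\tau$.

For an arbitrary solution, write $\E_a-\E_S=\mu_+-\mu_-$, where
\[
\mu_+[g]=\frac1N\sum_{i\in J}a_i\,g(z_i'),\qquad
\mu_-[g]=\frac1N\sum_{i\in J}g(z_i)+\frac1N\sum_{i\notin J}(1-a_i)\,g(z_i).
\]
These are nonnegative measures of mass at most $\eta$ and $2\eta$ respectively, and $\mu_-\le\E_S$. We may assume $v\ne0$. Let $h=(v\cdot z)^2$ and $T=(2s)^d\alpha^{-1/s}\norm{v}_2^2$. By Fact~\ref{fact:hyper},
\[
\E_D[(h-T)_+]\le T^{1-s}\,\E_D[h^s]\le T^{1-s}(2s)^{ds}\norm{v}_2^{2s}=\alpha T .
\]
The first coordinate of every sample is $\pm1$, so $h-T=\langle vv\trans-Te_1e_1\trans,\,zz\trans\rangle$ and Definition~\ref{def:good} applies to $(h-T)_+$. As $\eta,\tau\le\alpha$, this bounds what the clean points lose:
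\[
\mu_-[h]\le2\eta T+\E_S[(h-T)_+]\le2\eta T+\alpha T+\tau(\norm{v}_1^2+T)\le4\alpha T+\tau\norm{v}_1^2 .
\]
Definition~\ref{def:good} also gives $\E_S[h]\ge\norm{v}_2^2-\tau\norm{v}_1^2$. With \eqref{eq:sdp}, this bounds what the corrupted points add:
\[
\mu_+[h]=\mu_-[h]+\E_a[h]-\E_S[h]\le4\alpha T+5\tau\norm{v}_1^2 .
\]
By the Cauchy--Schwarz inequality for $\mu_++\mu_-$,
\[
\big|\E_a[g]-\E_S[g]\big|\le(\mu_++\mu_-)\big[\sqrt h\big]
\le\sqrt{3\eta\,(8\alpha T+6\tau\norm{v}_1^2)}
\le\xi\norm{v}_2+5\sqrt{\eta\tau}\,\norm{v}_1 .\qedhere
\]
\end{proof}

Taking $g=v\cdot z$ and adding the sampling error $2\tau\norm{v}_1$, we get
\begin{equation}\label{eq:linear}
\big|\E_a[v\cdot z]-\E_D[v\cdot z]\big|\le\xi\norm{v}_2+\zeta\norm{v}_1/\sqrt k\qquad\text{for all }v\in\R^M .
\end{equation}

\subsection{Analysis of loss minimization}

We compare $\hat w$ with the points on the segment from $\hat w$ to a multiple of $w^*$. Only the endpoint $t=1$ is needed for the bound \eqref{eq:main1}.

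\begin{lemma}\label{lem:loss}
Let $S$ be good and $\xi+\zeta\le b/30$. Then $\lambda w^*\in W$ for some $\lambda\in(0,\frac12]$, and $\norm{\hat w}_2\ge b/2$. Put
\[
v=\lambda w^*-\hat w,\qquad p=p_{\hat w},\qquad q=p_v,\qquad A=\{x: f^*(x)p(x)<0\}.
\]
Then $\err(\hat f)=\Pr(A)$, we have $|p|\le|q|$ on $A$, and for all $t\in[0,1]$,
\begin{equation}\label{eq:loss}
\E\big[\min\{|p|,t|q|\}\,\ind{A}\big]\le t\,\xi\norm{v}_2+2\zeta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:linear}, $\E_a[w^*\cdot z]\ge4b-\xi-\zeta\ge2b$, which gives $\lambda$. By \eqref{eq:linear} again, $b=\E_a[\hat w\cdot z]\le\norm{\hat w}_2+\xi+\zeta$, so $\norm{\hat w}_2\ge b/2$. In particular $p\ne0$ almost everywhere, and $\err(\hat f)=\Pr(A)$.

Let $g(z)=(-\hat w\cdot z)_+-(-(\hat w+tv)\cdot z)_+$. Since $\hat w+tv\in W$, Step 3 ensures $\E_a[g]\le\epsilon_0$. Also $|g(z)|\le|tv\cdot z|$ and $\norm{v}_1\le2\sqrt k$. Apply Definition~\ref{def:good} to the two terms of $g$, and then Lemma~\ref{lem:weights}:
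\[
\E_D[g]\le\E_S[g]+2\tau\sqrt k\le\epsilon_0+t\xi\norm{v}_2+10\sqrt{\eta\epsilon_0}+2\epsilon_0\le t\xi\norm{v}_2+2\zeta .
\]
It remains to evaluate $g$ at $z=f^*(x)m(x)$, where $w^*\cdot z\ge0$. If $x\notin A$, then $\hat w\cdot z\ge0$ as well, and both terms of $g$ vanish. If $x\in A$, then $\hat w\cdot z=-|p(x)|$ and $v\cdot z=\lambda w^*\cdot z+|p(x)|$. Thus $v\cdot z=|q(x)|\ge|p(x)|$, and $g=|p|-(|p|-t|q|)_+=\min\{|p|,t|q|\}$.
\end{proof}

\subsection{Main results}

As in \cite{ZS23}, let $\beta_x=2\,(c_0\log\frac1x+c_0d)^d\,x$ for $x\in(0,1)$, and let $\beta_0=0$. Here $c_0$ may be any constant that is at least $1$.

\begin{theorem}[PAC guarantees]\label{thm:main}
There are absolute constants $C,c_1,c_2$ with the following property. For all $\epsilon_0,\delta\in(0,1)$ and $f^*\in\calH_{d,K}$, Algorithm~\ref{alg:main} requests at most $K^{2d}\epsilon_0^{-2}(Cd\log\frac{3n}{\delta})^{2d+1}$ samples from $\EX(\eta)$, and never more than $O\big(d^{5d}K^{4d}\epsilon_0^{-2}\log^{5d}\frac{nd}{\epsilon_0\delta}\big)$. With probability at least $1-\delta$, it returns a degree-$d$ PTF $\hat f$ with
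\begin{align}
\err(\hat f)&\le c_1\,d\,\Big(\sqrt{\eta(\beta_\eta+\beta_{\epsilon_0})}+\epsilon_0\Big)^{\frac1{d+1}},\label{eq:main1}\\
\err(\hat f)&\le c_1\,d^{7/4}\,\epsilon_0^{\frac1{d+1}}\qquad\text{if }\eta\le\epsilon_0 .\label{eq:main2}
\end{align}
Consequently, if $\epsilon\in(0,1)$, $\epsilon_0=\epsilon^{d+1}/(c_2d^{2d})$ and $\eta\le\epsilon_0$, then $\err(\hat f)\le\epsilon$. The running time is $\poly(M,N)$, which for this $\epsilon_0$ is $(nd/\epsilon)^{O(d)}\log^{O(d)}(3/\delta)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:good} we may assume that $S$ is good. Write $\Xi=\sqrt{\eta(\beta_\eta+\beta_{\epsilon_0})}+\epsilon_0$ and choose $s=1+\log\frac1\alpha$. Then $\alpha^{-1/s}\le e$ and $2s^d\alpha\le\beta_\alpha$, so $\xi\le6\cdot2^{d/2}\,\Xi$. Also $\zeta\le5\,\Xi$.

If $\xi+\zeta>b/30$, then $\Xi\ge C^{-d}$, and the right side of \eqref{eq:main1} exceeds $1$ once $c_1$ is large enough. Otherwise, Lemma~\ref{lem:loss} with $t=1$ and $\norm{v}_2\le2$ gives $\E[|p|\ind{A}]\le2(\xi+\zeta)$ and $\norm{p}_{L^2}\ge b/2$. By \eqref{eq:cw},
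\[
\err(\hat f)^{d+1}\le(Cd)^d\cdot\frac{4(\xi+\zeta)}{b}\le(Cd)^d\,\Xi .
\]
This proves \eqref{eq:main1}.

The bound \eqref{eq:main2} is proved in Appendix~\ref{app:tolerance}. For the stated $\epsilon_0$ it reads $\err(\hat f)^{d+1}\le c_1^{d+1}d^{(7-d)/4}\epsilon^{d+1}/c_2$, so we may take $c_2=\sup_{d\ge1}c_1^{d+1}d^{(7-d)/4}$, which is finite. Samples and time are counted in Appendix~\ref{app:cost}.
\end{proof}

\section{Conclusion}\label{sec:con}

The theorem of Zeng and Shen follows from one reweighting of the data and one convex loss minimization, with a sample size quadratic rather than quartic in $K^d$. Sparsity entered the analysis only through $\norm{w^*}_1\le\sqrt k$, so the same proof covers every PTF whose normalized Hermite coefficients satisfy this inequality. We do not know whether the error $O_{d,c}(\eta^{1-c})+\epsilon$ of \cite{DKKLZ24} can be reached by an efficient and attribute-efficient learner.

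\appendix

\section{Proof of Proposition~\ref{prop:good}}\label{app:good}

Symmetrization \cite[Lemma~2.3.1]{VW96} and contraction \cite[Theorem~4.12]{LT91} each cost a factor of $2$, and together give the following.

\begin{fact}\label{fact:contraction}
Let $r\ge1$, let $\Phi_1,\dots,\Phi_N$ be i.i.d.\ random vectors with finite $r$-th moments, and let $\sigma_1,\dots,\sigma_N$ be independent uniform signs. If $\phi:\R\to\R$ is $1$-Lipschitz and $\phi(0)=0$, then
\[
\Big\lVert\sup_{\norm{c}_1\le1}\Big|\sum_i\big(\phi(c\cdot\Phi_i)-\E\,\phi(c\cdot\Phi_i)\big)\Big|\Big\rVert_{L^r}
\le4\,\Big\lVert\max_j\Big|\sum_i\sigma_i\Phi_{ij}\Big|\Big\rVert_{L^r}.
\]
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Take $\phi(t)=t_+$ and $\Phi_i=(z_i,z_iz_i\trans)$, which has at most $2M^2$ coordinates. Let $Y$ be the supremum in Fact~\ref{fact:contraction}. By homogeneity, $S$ is good if $Y\le\tau N$. The number $r$ in \eqref{eq:params} is at least $2$. Up to sign, each $\Phi_{ij}$ is a product of two Hermite polynomials, so $\norm{\Phi_{ij}}_{L^r}\le(2r)^d$ by Cauchy--Schwarz and Fact~\ref{fact:hyper}. Khintchine's inequality and the triangle inequality in $L^{r/2}$ give
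\[
\Big\lVert\sum_i\sigma_i\Phi_{ij}\Big\rVert_{L^r}
\le\sqrt r\,\Big\lVert\sum_i\Phi_{ij}^2\Big\rVert_{L^{r/2}}^{1/2}
\le\sqrt{rN}\,(2r)^d\le\frac{\tau N}{4e},
\]
where the last step is the choice of $N$. Bounding the maximum over $j$ by a sum of $r$-th powers yields $\E[Y^r]\le2M^2(\tau N/e)^r$. By Markov's inequality, $\Pr(Y>\tau N)\le2M^2e^{-r}\le\delta$.
\end{proof}

\section{Sample Complexity and Running Time}\label{app:cost}

{\bfseries Samples.}
From $r\le4d\log\frac{3n}\delta$ and $k\le(d+1)K^d$ we get $N\le K^{2d}\epsilon_0^{-2}(Cd\log\frac{3n}\delta)^{2d+1}$. The second bound in Theorem~\ref{thm:main} follows because $(Cd)^{2d+1}=O(d^{5d})$ and, for $\epsilon_0\le\frac13$, $1\le\log\frac{3n}{\delta}\le\log\frac{nd}{\epsilon_0\delta}$.

\medskip\noindent
{\bfseries Time.}
We count arithmetic operations. It is enough to consider the setting of Lemma~\ref{lem:loss}, since a solver that exceeds its time budget can be stopped.

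In Step 2, Definition~\ref{def:good} with $U=I$ shows that every clean sample has $\norm{z_i}_2^2\le2MN$, so we may fix $a_i=0$ for all longer samples. The function $\lambda_{\max}(\E_a[zz\trans]-I-R)$ is then convex and $\poly(M,N)$-Lipschitz in $(a,R)$. By the proof of Lemma~\ref{lem:weights}, its minimum subject to $a\in[0,1]^N$, $\sum_ia_i\ge(1-\eta)N$ and $\norm{R}_\infty\le2\tau$ is at most $0$. Projected subgradient descent reaches a value of at most $\tau$ in time $\poly(M,N)$, and replacing $R$ by $R+\tau I$ solves Step 2.

In Step 3, the objective is convex and $\poly(M,N)$-Lipschitz. The set $W$ lies in the unit ball, and it contains every point of the hyperplane $\E_a[w\cdot z]=b$ within distance $1/(2\sqrt M)$ of $\lambda w^*$. The ellipsoid method, run inside this hyperplane, therefore finds $\hat w$ in time $\poly(M,N)$.

\section{Noise Tolerance: Proof of \eqref{eq:main2}}\label{app:tolerance}

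The proof of \eqref{eq:main1} used that $p$ is small on the error region. For $t<1$, inequality \eqref{eq:loss} says more: at a typical point of that region, either $p$ is smaller still, or $p$ and $q$ are both small. Two orthonormal polynomials are simultaneously small less often than Fact~\ref{fact:cw} allows for one, and this gain in the exponent pays for the logarithm.

\subsection{Anti-concentration of two polynomials}

Let $\nabla^jp$ be the tensor of $j$-th partial derivatives of $p$, and let $|\cdot|$ be the Frobenius norm. We use two general facts about $x\sim D$.

\begin{fact}[Slow growth of derivatives {\cite[Section~1.1]{KM22}}]\label{fact:km}
Let $p$ have degree at most $d$ and let $\rho\in(0,1)$. With probability at least $1-\rho$, we have $|\nabla^jp(x)|\le(Cd^3/\rho)\,|\nabla^{j-1}p(x)|$ for all $1\le j\le d$.
\end{fact}

\begin{fact}[Gaussian concentration {\cite[Theorem~5.5]{BLM13}}]\label{fact:lip}
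If $\psi:\R^n\to\R$ is $1$-Lipschitz, then $\E[e^{t\psi}]\le e^{t\E[\psi]+t^2/2}$ for all $t\in\R$.
\end{fact}

\begin{lemma}\label{lem:pair}
Let $h_1,h_2$ be polynomials of degree at most $d$ that are orthonormal in $L^2(D)$. For every event $B$,
\[
\Pr(B)^{d+3/4}\le(Cd^3)^d\,\E\big[(|h_1|+|h_2|)\ind{B}\big].
\]
\end{lemma}

\begin{proof}
Let $\rho=\Pr(B)>0$ and $\theta=\frac4\rho\E[(|h_1|+|h_2|)\ind{B}]$. By Markov's inequality, $h_1^2+h_2^2\le\theta^2$ with probability at least $3\rho/4$. An orthogonal transformation of the pair $(h_1,h_2)$ preserves both this property and orthonormality. We may thus assume that the constant tensors $P_i=\nabla^dh_i$ are orthogonal and that $|P_2|\le|P_1|$. Applying Fact~\ref{fact:km} to each $h_i$ with failure probability $\rho/4$, we find an event $B'$ with $\Pr(B')\ge\rho/4$ on which
\begin{equation}\label{eq:H}
|\nabla^jh_i|\le H:=\theta\,(Cd^3/\rho)^{d-1}\qquad(i=1,2;\ \ 0\le j<d).
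\end{equation}

\medskip\noindent
{\bfseries Step 1: $|P_2|^2\le11\,dH^2/\rho$.}
Assume $P_2\ne0$ and put $Q_i=P_i/|P_i|$. The map
\[
F(x)=\big(\nabla^{d-1}h_1(x)/|P_1|,\ \nabla^{d-1}h_2(x)/|P_2|\big)
\]
is affine, with linear part $\Gamma u=(Q_1(u,\cdot),Q_2(u,\cdot))$. The eigenvalues $\lambda_i$ of $\Gamma\trans\Gamma$ sum to $|Q_1|^2+|Q_2|^2=2$. To bound the largest, take a unit vector $u$ and choose coordinates in which $u=e_1$. Every symmetric tensor $Q$ with $|Q|=1$ satisfies
\[
|Q(e_1,\cdot)|^2=\sum_{i_1,\dots,i_d}\frac{\#\{l:i_l=1\}}{d}\,Q_{i_1\dots i_d}^2\le1-\frac1d+\frac{Q_{1\dots1}^2}{d}.
\]
Since $Q_1$ and $Q_2$ are orthonormal, the squares of their $(1,\dots,1)$ entries sum to at most $1$. Hence $\max_i\lambda_i\le2-1/d$, and
\[
\sum_{i<j}\lambda_i\lambda_j=\frac12\Big(4-\sum_i\lambda_i^2\Big)\ge\frac1d .
\]
Let $\gamma=|P_2|^2/H^2$, so that $\gamma|F|^2\le2$ on $B'$. A standard normal variable $X$ satisfies $\E[e^{-(tX+c)^2/2}]\le(1+t^2)^{-1/2}$ for all $t,c\in\R$. Using this in each singular direction of $\Gamma$, we get
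\[
\frac{\rho}{4e}\le\E\big[e^{-\gamma|F|^2/2}\big]\le\prod_i(1+\gamma\lambda_i)^{-1/2}
\le\Big(\gamma^2\sum_{i<j}\lambda_i\lambda_j\Big)^{-1/2}\le\frac{\sqrt d}{\gamma},
\]
which proves the claim.

\medskip\noindent
{\bfseries Step 2: the derivatives of $h_2$ are rarely all small.}
Let $G=\big(\sum_{j=0}^d|\nabla^jh_2|^2\big)^{1/2}$. It is positive everywhere because $h_2\ne0$. For every unit vector $u$,
\[
G\,|\partial_uG|\le\sum_{j<d}|\nabla^jh_2|\,|\nabla^{j+1}h_2|\le G^2,
\]
so $\log G$ is $1$-Lipschitz. As $\E[G^2]\ge\E[h_2^2]=1$, Fact~\ref{fact:lip} with $t=2$ gives $\E[\log G]\ge-1$. With $t=-4$ it then gives $\E[G^{-4}]\le e^{12}$. On the other hand, \eqref{eq:H} and Step 1 show that $G^2\le12\,dH^2/\rho$ on $B'$. Therefore
\[
\frac\rho4\Big(\frac{\rho}{12\,dH^2}\Big)^2\le e^{12},\qquad\text{and so}\qquad\rho^{3/4}\le C\sqrt d\,H .
\]
Substituting the values of $H$ and $\theta$ completes the proof.
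\end{proof}

\subsection{Proof of \eqref{eq:main2}}

Let $S$ be good and $\eta\le\epsilon_0$. Choose $s=16(d+1)$ and put $\kappa=d+1-\frac1{32}$. Then \eqref{eq:xi} gives
\begin{equation}\label{eq:xi2}
\zeta\le7\epsilon_0,\qquad\xi\le5\,(2s)^{d/2}\epsilon_0^{1-1/(2s)}\le(C\sqrt d)^d\,\epsilon_0^{\kappa/(d+1)} .
\end{equation}
If $\xi+\zeta>b/30$, then \eqref{eq:xi2} and $\kappa\ge d$ imply $C\sqrt d\,\epsilon_0^{1/(d+1)}\ge1$, and there is nothing to prove. Otherwise apply Lemma~\ref{lem:loss} with the largest $t\in(0,1]$ such that $t\xi\norm{v}_2\le\epsilon_0$. Splitting $A$ into $A_1=A\cap\{|p|\le t|q|\}$ and $A_2=A\setminus A_1$, we obtain
\[
\E\big[|p|\ind{A_1}\big]+t\,\E\big[|q|\ind{A_2}\big]\le15\,\epsilon_0 .
\]
By \eqref{eq:cw} and $\norm{p}_{L^2}\ge b/2$, we have $\Pr(A_1)\le Cd\,\epsilon_0^{1/(d+1)}$. If $t=1$, then $A_2$ is empty and we are done.

Suppose $t<1$. Then $t\norm{v}_2=\epsilon_0/\xi$, so the polynomial $h_1=q/\norm{v}_2$ satisfies $\E[|h_1|\ind{A_2}]\le15\,\xi$. Let $u=\hat w-\omega v$ be the component of $\hat w$ orthogonal to $v$. Here $\norm{u}_2\le1$ and $|\omega|\le1/\norm{v}_2\le\xi/\epsilon_0$, whence $\norm{u}_1\le(1+2\xi/\epsilon_0)\sqrt k$. Since $v$ is a difference of two points of $W$, we have $\E_a[v\cdot z]=0$. By \eqref{eq:linear},
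\[
b=\E_a[u\cdot z]\le\norm{u}_2+\xi+\zeta\,(1+2\xi/\epsilon_0)\le\norm{u}_2+15\,\xi+\zeta\le\norm{u}_2+b/2 .
\]
Thus $\norm{u}_2\ge b/2$, and $h_1$ and $h_2=p_u/\norm{u}_2$ are orthonormal. On $A$ we have $|p|\le|q|$, so $|p_u|\le(1+|\omega|)|q|\le3|h_1|$ and $|h_2|\le6|h_1|/b$. It follows that $\E[(|h_1|+|h_2|)\ind{A_2}]\le C^d\xi$. Now \eqref{eq:cw} and Lemma~\ref{lem:pair} give, respectively,
\[
\Pr(A_2)^{d+1}\le(Cd)^d\,\xi\qquad\text{and}\qquad\Pr(A_2)^{d+3/4}\le(Cd^3)^d\,\xi .
\]
Raise these to the powers $\frac78$ and $\frac18$, multiply them, and use \eqref{eq:xi2}:
\[
\Pr(A_2)^{\kappa}\le(Cd^{5/4})^d\,\xi\le(Cd^{7/4})^d\,\epsilon_0^{\kappa/(d+1)} .
\]
As $\kappa\ge d$, this yields $\Pr(A_2)\le Cd^{7/4}\epsilon_0^{1/(d+1)}$. Adding the bound on $\Pr(A_1)$ proves \eqref{eq:main2}. \qed

\end{document}
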